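\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}

\title{The tropical Grassmannian from exterior squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the tropical linear spaces that come from linear spaces over valued fields, using only the tropical Grassmann algebra. A tropical linear space with $n$ coordinates is realizable if and only if the operation $L\mapsto L\oplus\ext^2L$ can be performed $C\log n$ times in succession within the class of tropical linear spaces, where $C$ is an absolute constant. No bound independent of $n$ suffices. This presents the tropical Grassmannian as a coordinate projection of a prevariety cut out by explicit tropical quadrics.
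\end{abstract}
\maketitle

\section{Introduction}

Tropical linear spaces, or equivalently valuated matroids \cite{DW,Speyer}, are parametrized by the Dressian, which is defined by the quadratic tropical Pl\"ucker relations. Those that arise from a linear space over a valued field form a subset, the tropical Grassmannian \cite{SS}, whose definition involves every polynomial in the Pl\"ucker ideal. A basic problem of the subject is to recognize this subset by tropical means.

Giansiracusa and Giansiracusa \cite{GG} attached to a tensor $w$ of degree $d$ an idempotent module $Q_w$ and a Grassmann algebra $\ext Q_w$. They showed that the top piece $\ext^dQ_w$ detects whether $w$ lies in the Dressian. In this paper we show that the degree two piece, used repeatedly, detects whether $w$ lies in the tropical Grassmannian.

Multilinear operations on matroids go back to Lov\'asz \cite{Lovasz} and Mason \cite{Mason}, and Las Vergnas \cite{LV} found that tensor products need not exist. Draisma and Rinc\'on \cite{DR} and Anderson \cite{Anderson} related such operations to tropical ideals. The closest earlier result is due to B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz \cite{BGILPS}: a connected matroid is representable over a division ring if and only if it can be tensored with $U_{2,3}$ arbitrarily many times. They observe that no computable function bounds the number of steps required. We use their idea of extracting intersection points from a tensor product. Our setting differs in that we recover a commutative field together with a valuation, and logarithmically many steps suffice.

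\subsection{Summary of results}

Let $w$ be a tropical Pl\"ucker vector of rank $d$ on a set $E$. An \emph{exterior square} of $w$ is a tropical Pl\"ucker vector $u$ of rank $\binom d2$ on $\binom E2$ such that $Q_u$ is a quotient of $\ext^2Q_w$, compatibly with the generators. It need not exist or be unique. A \emph{tower of height $k$} over $w$ is a sequence
\[
w=w_0,\ w_1,\ \dots,\ w_k,\qquad w_{j+1}=w_j\oplus u_j,
\]
in which $u_j$ is an exterior square of $w_j$. Thus each term models the part of degrees one and two in the Grassmann algebra of the preceding term. Our main result is:

\begin{theorem*}
There is an absolute constant $C$ such that the following are equivalent for a tropical Pl\"ucker vector $w$ over the tropical numbers $\T$ on $n\ge2$ elements.
\begin{enumerate}
\item $w$ is realizable over some valued field.
\item There is an infinite tower over $w$.
\item There is a tower of height $\lceil C\log n\rceil$ over $w$.
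\end{enumerate}
\end{theorem*}

A tower is a solution of the tropical Pl\"ucker relations together with the bilinear relations \eqref{eq:incidence}. The tropical Grassmannian, taken over all valued fields at once, is therefore a coordinate projection of an explicit quadratic prevariety. Remark \ref{rem:char} explains how to select a characteristic. Ordinary matroids are included, as the vectors with Boolean coordinates.

The proof has two stages. In \S\ref{sec:infinite} we show that (2) implies (1) for every value group, and deduce by compactness that a tower of bounded height forces all minors of bounded size to be realizable. In \S\ref{sec:log} we use a tower of logarithmic height to construct exponentially many points. Realizability of the small minors then lets us check a certificate of non-realizability on these points one step at a time, and this gives a contradiction. In \S\ref{sec:lower} we show that the height in (3) cannot be replaced by a constant, even for matroids of rank three.

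\section{Preliminaries}

\subsection{Tropical Pl\"ucker vectors and their minors}

Let $S$ be a totally ordered idempotent semifield. As in \cite{GG}, sums in $S$ are maxima and the two units are written $0$ and $1$. We say \emph{Pl\"ucker vector} for a tropical Pl\"ucker vector $w=(w_I)$ over $S$, taken up to a nonzero scalar. We also write $w(i_1,\dots,i_d)$, which is $0$ if an entry is repeated. Matroid terminology \cite{Oxley} refers to the matroid whose bases form the support of $w$. Sets are \emph{skew} if the rank of their union is the sum of their ranks.

For $X\subset E$, the restriction $w|X$ and the contraction $w/X$ are both given by $I\mapsto w_{I\cup J}$. For the restriction, $J\subset E\smallsetminus X$ completes a basis of $X$ to a basis of $E$, and for the contraction $J$ is a basis of $X$. The choice of $J$ does not matter \cite{DW}. This has the following immediate consequences.
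\begin{enumerate}
\item[(P1)] If $X,Y$ are disjoint and skew, then $(w/Y)|X=w|X$ and $w|(X\cup Y)=w|X\oplus w|Y$.
\item[(P2)] If $x,y$ are parallel, there is $t\in S^\times$ with $w(x,J)=t\,w(y,J)$ for all $J$.
\item[(P3)] If $x,y$ lie outside a hyperplane $H$, then $w(x,J)/w(y,J)$ is the same for all bases $J$ of $H$.
\end{enumerate}

The \emph{dependencies} of $w$ are the elements of $L_w^\perp$, that is, the $S$-linear combinations of valuated circuits. The valuated circuits determine $w$. The dependencies of $w|X$ are those of $w$ supported in $X$, and the dependencies of $w/X$ are obtained from those of $w$ by forgetting the coordinates in $X$; see \cite{MT}.

We write $w\sim w'$ if $w'_I=w_I\prod_{i\in I}t_i$ for some $t_i\in S^\times$, and call $w'$ a \emph{rescaling} of $w$. Let $U=e_{12}+e_{13}+e_{23}$. Every Pl\"ucker vector with matroid $U_{2,3}$ is a rescaling of $U$.

\subsection{Realizability}

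A \emph{valuation} on a field $K$ is a multiplicative map $|\cdot|:K\to S$ that vanishes only at $0$ and satisfies $|a+b|\le|a|+|b|$. We call $w$ \emph{realizable} if $w_I=|\det A_I|$ for a matrix $A$ over such a field. Any value in $S^\times$ can be assigned to a new transcendental, so realizability is invariant under rescaling. Call $w$ \emph{trivial} if it has no circuit with three or more elements. A trivial $w$ is a direct sum of pieces of rank at most one, and so it is realizable.

\section{Exterior squares and towers}

In this section we describe exterior squares by their restrictions, and we extract high tensor powers of $U$ from short towers.

\subsection{Exterior squares}

By \cite[\S3.2]{GG}, the module $\ext^2Q_w$ is presented by the bend relations of the forms $\alpha\wedge x_e$, where $\alpha$ is a valuated circuit of $w$ and $e\in E$. By \cite[\S4.4]{GG}, the bend relations of a form hold in $Q_u$ exactly when that form is a dependency of $u$. So a Pl\"ucker vector $u$ of rank $\binom d2$ on $\binom E2$ is an exterior square of $w$ if and only if every $\alpha\wedge x_e$ is a dependency of $u$. In coordinates, this asks for the bend relations of the sums
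\begin{equation}\label{eq:incidence}
\sum_{f\in J-e}w_{J-f}\;u(\{e,f\},Y)
\end{equation}
for all $e\in E$, all $J\subset E$ of size $d+1$, and all $Y\subset\binom E2$ of size $\binom d2-1$.

Let $\st(e)$ be the set of pairs containing $e$, identified with $E-e$.

\begin{lemma}\label{lem:star}
A Pl\"ucker vector $u$ of rank $\binom d2$ on $\binom E2$ is an exterior square of $w$ if and only if $u|\st(e)=w/e$ for each nonloop $e$ and $\st(e)$ consists of loops for each loop $e$. In that case, if $I$ is a basis of $X\subset E$, then $\binom I2$ is a basis of $\binom X2$.
\end{lemma}

\begin{proof}
The forms $\alpha\wedge x_e$ generate the dependencies of $w/e$, so the condition is sufficient. Conversely, let $u$ be an exterior square. Taking $\alpha$ to be a loop shows that pairs containing a loop are loops. Every dependency of $w/e$ is one of $u|\st(e)$. Hence $\binom I2$ spans all pairs $\{b,x\}$ with $b\in I$ and $x\in X$, and these span $\binom X2$. By the rank condition, $\binom B2$ is a basis for every basis $B$ of $E$, which proves the last assertion.

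In particular $\st(e)$ has rank $d-1$ when $e$ is not a loop. A matroid quotient that preserves the rank is an equality, so $u|\st(e)$ and $w/e$ have the same matroid. They then have the same valuated circuits, and are equal.
\end{proof}

If vectors $a_e$ realize $w$, then the vectors $a_e\wedge a_f$ realize an exterior square of $w$ over the same field. So there is an infinite tower over every realizable $w$.

\begin{lemma}\label{lem:minor}
Let $u$ be an exterior square of $w$. Then $u|\binom X2$ is an exterior square of $w|X$, and $u/\st(e)$ is an exterior square of $w/e$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:star}, and it includes the second when $e$ is a loop. Otherwise $u/\st(e)$ has rank $\binom{d-1}2$. If $f\in\cl(e)$, then each pair $\{f,g\}$ with $g\ne e$ is spanned by $\{e,g\}$, so it becomes a loop. If $\{e,f\}$ is independent, then $\st(e)\cup\st(f)$ has rank $2d-3$, so the two stars become skew once their common element is contracted. By (P1), the star of $f$ in $u/\st(e)$ is $(w/f)/e$.
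\end{proof}

Let $\cC_k$, for $0\le k\le\infty$, be the class of Pl\"ucker vectors that admit a tower of height $k$. It is closed under minors by Lemma \ref{lem:minor} and induction. It is closed under rescaling, since we can rescale $\{e,f\}$ by $t_et_f$.

\subsection{Tensor products}

\begin{definition}
Let $v,v'$ have ranks $r,r'$ and ground sets $X,Y$. A \emph{tensor product} of $v$ with $v'$ is a Pl\"ucker vector $p$ of rank $rr'$ on $X\times Y$ such that
\[
p|(X\times y)\sim v\quad\text{and}\quad p|(x\times Y)\sim v'
\]
for all nonloops $x,y$, and $(x,y)$ is a loop whenever $x$ or $y$ is. A \emph{$0$-cube} over $w$ is a rescaling of $w$. An \emph{$(m+1)$-cube} over $w$ is a tensor product of an $m$-cube over $w$ with $U$.
\end{definition}

The next lemma is known for matroids; see \cite{LV,Anderson}.

\begin{lemma}\label{lem:tminor}
If $v_0$ is a minor of $v$, then every tensor product $p$ of $v$ with $v'$ has a minor that is a tensor product of $v_0$ with $v'$. Hence every $m$-cube over $v$ has a minor that is an $m$-cube over $v_0$.
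\end{lemma}

\begin{proof}
A product of two bases spans $p$, so it is a basis. This gives the claim for restrictions. For a nonloop $e\in X$, consider $p/(e\times Y)$, which has rank $(r-1)r'$. The set $f\times Y$ is skew to $e\times Y$ if $\{e,f\}$ is independent, and is spanned by it otherwise. For a nonloop $y$, the sets $X\times y$ and $e\times Y$ become skew once $(e,y)$ is contracted. Now apply (P1).
\end{proof}

\begin{lemma}\label{lem:assoc}
Let $P$ be an $m$-cube over a single nonloop element. Then every tensor product $q$ of $w$ with $P$ is an $m$-cube over $w$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear. Let $P$ be a tensor product of an $(m-1)$-cube $P'$ with $U$, and let $q_1,q_2,q_3$ be the corresponding three slices of $q$. Each is a tensor product of $w$ with $P'$, hence by induction an $(m-1)$-cube over $w$, and each has half the rank of $q$. Corresponding nonloops of the slices form three-element circuits. So any two slices span $q$, and are therefore skew. Contracting one slice leaves the other two unchanged and makes their corresponding nonloops parallel. By (P2) we get $q_1\sim q_2\sim q_3$, so $q$ is a tensor product of $q_1$ with $U$.
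\end{proof}

In the following statements $k$ is either infinite or large enough for the subscripts to be nonnegative.

\begin{proposition}\label{prop:cubes}
Let $w\in\cC_k$ be nontrivial, on $n$ elements.
\begin{enumerate}
\item Some $2^j$-cube over $w$ lies in $\cC_{k-2j-3}$.
\item There is a connected $w'\in\cC_{k-3-\lceil\log_2(n+2)\rceil}$ of rank at least $4$, on at most $n+6$ elements, whose realizability implies that of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restricting an exterior square to a star, or to the pairs that meet two given summands, gives two rules.
\begin{enumerate}
\item[(a)] If $v\oplus v'\in\cC_{i+1}$ and $v$ has a nonloop, then $v\oplus v'\oplus v'\in\cC_i$.
\item[(b)] If $v''\oplus v\oplus v'\in\cC_{i+1}$, then $v''\oplus p\in\cC_i$ for some tensor product $p$ of $v$ with $v'$.
\end{enumerate}
An exterior square of $w$ has a nonloop, so (a) gives $w\oplus w\in\cC_{k-2}$. As $w$ is nontrivial, it follows that $w\oplus U\in\cC_{k-2}$.

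For (1), put $P_0=U$. Applying (a) and then (b), $j$ times over, gives $w\oplus P_j\in\cC_{k-2-2j}$, where $P_{i+1}$ is a tensor product of $P_i$ with itself. By Lemma \ref{lem:assoc}, $P_j$ is a $2^j$-cube over one element. Apply (b) and that lemma once more.

For (2), start from $w\oplus U\oplus U\in\cC_{k-3}$, delete the loops, and fix a basis $B$. Group the connected components in pairs, with at most one left over. For each pair $X,Y$ choose $x\in B\cap X$ and $y\in B\cap Y$, and restrict the exterior square to $(X\times y)\cup(x\times Y)$. This restriction is connected, contains both components, and has rank $r(X)+r(Y)-1$. The restrictions for different pairs are spanned by disjoint subsets of $\binom B2$, so they form a direct sum. Thus one level of the tower halves the number of components, rounding up. We end with a connected $w'$ of rank at least $4$ that contains every nonloop component of $w$. A realization of $w'$ realizes them all over one valued field.
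\end{proof}

\section{Constructing points}

We now show that a cube of dimension $s+1$ supplies $2^s$ intersection points at once.

\subsection{Rounds}

A \emph{request} for $w$ consists of a hyperplane $H$ and an independent pair $\{a,b\}$ with $b\notin H$. An extension of $w$ of the same rank \emph{meets} the request if it has a nonloop in $\cl(H)\cap\cl(a,b)$. In particular we can request the intersection of two distinct coplanar lines, by choosing a hyperplane that contains just one of them. For matroids, the case $s=0$ of the following lemma is essentially in \cite{BGILPS}.

\begin{lemma}\label{lem:round}
Given at most $2^s$ requests for $w$, every $(s+1)$-cube over $w$ has a minor that, after rescaling, is an extension of $w$ meeting all of them. The copy of $E$ used in the cube can be chosen independently of the requests.
\end{lemma}

\begin{proof}
In a tensor product with $U$ we indicate the three slices by subscripts. Any two slices are skew and span.

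Let $s=0$, let $p$ be the cube, and put $Y=H_1\cup\{b_2\}$, a set of rank $d$. The set $Y\cup H_3$ spans $H_2$, and hence $E_2$. So $Y\cup E_3$ spans $p$, and $Y$ is skew to $E_3$. By (P1), $p/Y$ has rank $d$ and restricts on $E_3$ to a rescaling of $w$. The element $a_2$ is not a loop of $p/Y$, because $Y+a_2$ has rank $d+1$. We have just seen that $Y\cup H_3$ spans it. Finally, $Y\cup\{a_3,b_3\}$ spans $b_1$, hence $E_1$, hence $a_2$. So $a_2$ meets the request.

For $s>0$, write the cube as a tensor product $p$ of an $s$-cube $q$ with $U$, and divide the requests into two halves. By induction they are met by minors $(q/Y')|(E\cup X')$ and $(q/Y'')|(E\cup X'')$, with the same copy of $E$. In $p/(Y'_1\cup Y''_2)$ these two minors appear on the skew sets $(E\cup X')_1$ and $(E\cup X'')_2$. The set $E_3$ has rank at most $d$, and together with either of them it spans both, so it is skew to each. Contracting $E_3$ therefore preserves both minors and makes $e_1$ parallel to $e_2$ for each nonloop $e$. Restrict to $E_1\cup X'_1\cup X''_2$.
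\end{proof}

A \emph{construction} is a sequence of rounds. In each round we make requests for the current Pl\"ucker vector and receive an extension that meets them. The requests may depend on the outcomes of earlier rounds.

\begin{proposition}\label{prop:construct}
Let $w\in\cC_k$ be nontrivial, and suppose $D(s+1)\le2^j$. Then any construction with $D$ rounds of at most $2^s$ requests each can be carried out within $\cC_{k-2j-3}$.
\end{proposition}

\begin{proof}
Take the cube of Proposition \ref{prop:cubes}(1). It is a $(2^j-s-1)$-cube over an $(s+1)$-cube over $w$. By Lemmas \ref{lem:round} and \ref{lem:tminor}, it has a minor that is a $(2^j-s-1)$-cube over an outcome of the first round. Repeat. Up to rescaling, every outcome is a minor of the original cube.
\end{proof}

\section{Infinite towers}\label{sec:infinite}

An infinite tower lets us complete $w$ to a projective space. The first two lemmas of this section show that its coordinate ring is commutative and carries a valuation.

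\subsection{Commutativity}

The following argument combines the two-families method of Lov\'asz \cite{Lovasz} with Gallucci's classical configuration of skew lines.

\begin{lemma}\label{lem:comm}
Let $K$ be a division ring. If the matroid of every finite spanning subset of $\PP^3(K)$ has an exterior square, then $K$ is commutative.
\end{lemma}

\begin{proof}
Let $u$ be an exterior square of a matroid of rank $4$. For an independent pair $B=\{e,f\}$, Lemmas \ref{lem:star} and \ref{lem:minor} show that a pair $A$ lies outside the closure of $\st(e)\cup\st(f)$ exactly when $A\cup B$ is a basis. Suppose that $A_1,\dots,A_m$ and $B_1,\dots,B_m$ are lines, each given by a pair of points, such that $A_i$ is skew to $B_i$ and coplanar with $B_j$ for all $j>i$. Then no $A_j$ is spanned in $u$ by its predecessors, so $m\le6$.

In the right vector space $K^2\oplus K^2$, put $z_b=(1,b)$ and $z_\infty=(0,1)$, and consider the lines
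\[
\alpha_a=\{(x,ax):x\in K^2\},\quad \alpha_\infty=0\oplus K^2,\quad
\beta_b=z_bK\oplus z_bK,\quad \gamma=z_0K\oplus z_\infty K.
\]
Then $\alpha_a$ meets $\beta_b$ if and only if $ab=ba$ or one of $a,b$ is $\infty$. The line $\gamma$ meets $\alpha_0,\alpha_\infty,\beta_0,\beta_\infty$, and it is skew to $\alpha_1$ and $\beta_1$. If $ab\ne ba$, then
\[
(A_i)=(\alpha_0,\alpha_\infty,\alpha_1,\alpha_a,\gamma,\beta_0,\beta_\infty),\qquad
(B_i)=(\alpha_\infty,\alpha_0,\gamma,\beta_b,\beta_1,\beta_\infty,\beta_0)
\]
is such a system with $m=7$, a contradiction.
\end{proof}

\subsection{The valuation}

The link between valuations of a projective space and of its coordinate field goes back to Dress and Wenzel \cite{DW}. We prove the form that we need. A Pl\"ucker vector on an infinite set means a function satisfying the same relations as in the finite case.

\begin{lemma}\label{lem:val}
Let $K$ be a field and $d\ge3$. A Pl\"ucker vector $w$ with matroid $\PP^{d-1}(K)$ is a rescaling of $|\det|$ for some valuation $K\to S$.
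\end{lemma}

\begin{proof}
Let $a\ne b$ be points of a line $\ell$, let $c,e\in\ell\smallsetminus\{a,b\}$, and write $v=w|\ell$. Put
\[
\tau(a,b;c,e)=\frac{v(a,c)\,v(b,e)}{v(a,e)\,v(b,c)}.
\]
Contracting the centre of a perspectivity between two coplanar lines and applying (P1) and (P2) shows that perspectivities preserve $\tau$. Quadruples with equal cross-ratio are related by a chain of perspectivities. So $\tau=|\lambda|$ is a function of the cross-ratio $\lambda\in K^\times$. This function is multiplicative, since $\tau(a,b;c,e)\tau(a,b;e,f)=\tau(a,b;c,f)$, and in particular $|-1|=1$. The three-term Pl\"ucker relation for $v$ gives $|1-\lambda|\le1+|\lambda|$. With $|0|=0$ we obtain a valuation.

Choose a vector for each point, and put $\theta(B)=w_B/|\det B|$ for each basis $B$. Let $J$ be a basis of a hyperplane that avoids two distinct points $x,y$, and let $c$ be the point where this hyperplane meets their line $\ell$. By (P3), $w(x,J)/w(y,J)=v(x,c)/v(y,c)$, and the analogous formula holds for $|\det|$. Since $w$ and $|\det|$ have the same function $\tau$, the ratio $\rho(x,y)=\theta(J+x)/\theta(J+y)$ does not depend on $J$.

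Any three non-collinear points are avoided by a hyperplane, so they satisfy $\rho(x,y)\rho(y,z)=\rho(x,z)$. The same follows for collinear points by using a fourth point off their line. Hence $\rho(x,y)=t_x/t_y$ for some $t_x\in S^\times$. Now $\theta(B)/\prod_{x\in B}t_x$ is unchanged by single basis exchanges, so it is constant.
\end{proof}

\subsection{Realizability from an infinite tower}

\begin{theorem}\label{thm:infinite}
Over any totally ordered idempotent semifield, $w$ is realizable if and only if $w\in\cC_\infty$.
\end{theorem}

\begin{proof}
We have seen that realizable vectors lie in $\cC_\infty$. For the converse, Proposition \ref{prop:cubes}(2) lets us assume that $w$ is connected of rank $d\ge4$. By Proposition \ref{prop:construct}, there is an extension of $w$ in $\cC_\infty$ that meets all requests for $w$. Repeat this forever, and let $\widehat w$ be the union. It is connected of rank $d$, its finite restrictions lie in $\cC_\infty$, and each of its lines meets each of its hyperplanes.

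It follows that if $F$ is a flat of corank one in a flat $F'$, then every line of $F'$ meets $F$: take a hyperplane whose intersection with $F'$ is $F$. Thus coplanar lines meet, and the flats are exactly the sets closed under joining points. Two non-parallel elements $x,y$ lie in a common circuit $Z$. A hyperplane that contains $Z-x-y$ and avoids $x$ also avoids $y$, so it meets the line $xy$ in a third point.

By the Veblen--Young theorem \cite{VY}, the simplification of the matroid of $\widehat w$ is $\PP^{d-1}(K)$ for a division ring $K$. The matroid of an exterior square is an exterior square of the matroid, so $K$ is a field by Lemma \ref{lem:comm}. Lemma \ref{lem:val} and (P2) now show that $w$ is realizable.
\end{proof}

\begin{corollary}\label{cor:compact}
For each $N$ there is a finite $c(N)$ such that every member of $\cC_{c(N)}$ over $\T$ with at most $N$ elements is realizable.
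\end{corollary}

\begin{proof}
Fix $d$ and $n$. We first check that realizability is expressed by one first-order formula in all semifields $S$ for which $S^\times$ is nontrivial and divisible. A field with a valuation in such an $S$ embeds in an algebraically closed field with a valuation onto $S$. Nontrivially valued algebraically closed fields have quantifier elimination in the language with a sort for the values \cite[Theorem 2.1.1]{HHM}. So realizability over such a field is given by a fixed Boolean combination of inequalities between monomials in the $w_I$ and in the values $|p|$, for $p$ in a finite nonempty set $\mathcal P$ of primes. The possible tuples $(|p|)_{p\in\mathcal P}$ are those with all entries at most $1$ and at most one entry different from $1$. Quantifying over these tuples gives the required formula.

Suppose that for every $k$ there is a tower of height $k$ over a non-realizable vector of rank $d$ on $n$ elements. A nonprincipal ultraproduct of these towers is an infinite tower with values in an ultrapower of $\T$. By \L o\'s's theorem its first term is not realizable, contrary to Theorem \ref{thm:infinite}.
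\end{proof}

\begin{remark}\label{rem:char}
Let $v$ be a matroid that is representable over $\mathbb Q$ but in no characteristic belonging to $\mathcal P$; the von Staudt construction of the integer $\prod_{p\in\mathcal P}p$ provides one. A realization of $v$ as a Boolean Pl\"ucker vector represents it over the residue field, and so forces $|p|=1$ for all $p\in\mathcal P$. Hence $w$ lies in the tropical Grassmannian of equal characteristic zero if and only if $w\oplus v$ is realizable. For characteristic $p$, take $v=\PP^2(\mathbb F_p)$.
\end{remark}

\section{Towers of logarithmic height}\label{sec:log}

In this section $S=\T$, and $w$ is connected of rank $d\ge4$ on $n$ elements. All implied constants are absolute. We call a quantity \emph{moderate} if it is at most $2^{n^{O(1)}}$, and a construction \emph{small} if it has $n^{O(1)}$ rounds, each with a moderate number of requests.

We will describe one small construction. Each verification about it will involve at most $N$ points, for an absolute constant $N$. By Proposition \ref{prop:construct} and Corollary \ref{cor:compact}, a tower of height $O(\log n)$ over $w$ lets us carry out the construction so that
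\begin{equation*}\tag{$*$}
\text{at every stage, every minor with at most $N$ elements is realizable.}
\end{equation*}
We assume $(*)$ throughout, and keep the name $w$ for the growing extension.

\subsection{Arithmetic on a line}

Fix a basis $B=\{b_1,\dots,b_d\}$. As in the proof of Theorem \ref{thm:infinite}, one round gives a third point $u_i$ on each line $b_1b_i$. Rescale so that $w_B=w_{B-b_1+u_i}=w_{B-b_i+u_i}=1$.

A \emph{chart} is obtained as follows. Choose a set $T\supset\{1,2,3\}$ of boundedly many indices, and contract the $b_i$ with $i\notin T$. Restrict to boundedly many points, including the $b_i$ and $u_i$ with $i\in T$, and choose a realization $y\mapsto\bar y\in K^T$ of this minor. After a change of basis and multiplication of the vectors by elements of value $1$, we may assume that the $\bar b_i$ are the standard basis and that $\bar u_i=\bar b_1+\bar b_i$. Then $|\bar y_i|=w_{B-b_i+y}$. By (P1), a chart faithfully records the incidences among those of its points that lie in the span of $\{b_i:i\in T\}$. Different charts may use different fields.

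A \emph{number} is a point $a$ of the line $b_1b_2$ other than $b_2$, where parallel elements are identified. In a chart it has the value $\bar a_2/\bar a_1\in K$, and two numbers with the same value are equal. The valuation of this value is
\[
|a|:=w_{B-b_2+a}/w_{B-b_1+a}.
\]
Von Staudt's constructions \cite{VY} produce the negative, sum and product of numbers by boundedly many intersections of lines in the plane $b_1b_2b_3$. In any chart containing the points used, the result has the expected value. So these operations are well defined. Moreover, each instance of a commutative ring axiom or a valuation axiom holds once the numbers in it have been constructed, since it can be checked in one chart.

The \emph{size} of an integer polynomial is the maximum of its degree, its number of terms, and the numbers of binary digits of its coefficients.

\begin{lemma}\label{lem:arith}
Assign numbers to $n^{O(1)}$ variables. There is a rule that evaluates each integer polynomial $f$ of moderate size to a number $\langle f\rangle$, by a small construction, and has the following property. For any moderate collection of pairs $f,g$ of moderate size, a further small construction ensures that $\|f\|:=|\langle f\rangle|$ satisfies
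\[
\|fg\|=\|f\|\,\|g\|,\qquad \|f+g\|\le\|f\|+\|g\|.
\]
\end{lemma}

\begin{proof}
Define the sum $\Sigma\sigma$ of a list $\sigma$ of numbers recursively, by cutting it in half and adding the sums of the halves. For a list of length $L$ this takes $O(\log L)$ rounds. Construct in parallel the sums of all intervals of $\sigma$, and then add the sums of every two adjacent intervals. We claim that
\[
\Sigma\sigma'+\Sigma\sigma''=\Sigma(\sigma'\sigma'')
\]
for adjacent intervals. If the middle cut of $\sigma'\sigma''$ divides $\sigma'$ as $\alpha\beta$, then by induction on the length the two sides are $(\Sigma\alpha+\Sigma\beta)+\Sigma\sigma''$ and $\Sigma\alpha+(\Sigma\beta+\Sigma\sigma'')$. These agree by one instance of associativity. A cut inside $\sigma''$ is symmetric.

Consequently, replacing an interval by another with the same sum does not change the sum of a list, once the same constructions have been made for the new list. The corresponding statements hold for products. Multiplication by a number distributes over $\Sigma\sigma$, by induction along the halving.

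Expand the coefficients of $f$ in binary. This writes $f$ as a list of terms $\pm2^j\mu$ with $\mu$ a monomial, and each term is a list of factors taken from $-1$, $2$ and the variables. Order these lists by a fixed rule, and evaluate them as above to obtain $\langle f\rangle$.

Now concatenate the lists for $f$ and $g$, or multiply them out. Sorting and binary arithmetic turn the result into the list for $f+g$, or for $fg$, in a moderate number of moves. Each move exchanges two adjacent terms or factors, cancels two factors $-1$, cancels two terms $t,-t$, or passes between $t,t$ and $2t$. By the preceding paragraph, no move changes the value. All intermediate lists have moderate length and are evaluated directly from the variables, so they can be treated in parallel. Thus a small construction gives $\langle f+g\rangle=\langle f\rangle+\langle g\rangle$ and $\langle fg\rangle=\langle f\rangle\langle g\rangle$, and the lemma follows.
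\end{proof}

We may therefore treat $\|\cdot\|$ as a multiplicative ultrametric seminorm in any calculation of moderate length with polynomials of moderate size. In particular $\|a\|\le1$ for the integers $a$ that occur.

\subsection{Determinants}

For a nonloop $y$, let $j(y)$ be the least index $j$ with $w_{B-b_j+y}\ne0$, and call this value $t(y)$. We construct numbers $y_1,\dots,y_d$, the \emph{coordinates} of $y$. Put $y_j=1$ for $j=j(y)$. For $i\ne j$, intersect the line $b_ib_j$ with the hyperplane spanned by $B-b_i-b_j+y$. Then carry the resulting point to the line $b_1b_2$ by boundedly many perspectivities defined by the frame, chosen so that the number $y_i$ obtained has the value $\bar y_i/\bar y_j$ in every chart containing the points used. Thus
\begin{equation}\label{eq:entry}
w_{B-b_i+y}=t(y)\,|y_i|.
\end{equation}
Let $X$ be a $d\times n$ matrix of variables with maximal minors $p_I$. Assign to its columns the coordinates of the $n$ original elements.

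\begin{lemma}\label{lem:det}
After a small construction, $w_I=\|p_I\|\prod_{e\in I}t(e)$ for all $I\in\binom Ed$.
\end{lemma}

\begin{proof}
For a set $R$ of $r$ indices, write $B_R=\{b_i:i\notin R\}$. We prove by induction on $r$ that nonloops $y^1,\dots,y^r$ satisfy
\begin{equation}\label{eq:det}
w(B_R,y^1,\dots,y^r)=\bigl\|\det(y^s_l)_{l\in R,\,s\le r}\bigr\|\prod_s t(y^s).
\end{equation}
Each inductive step adds $r-1$ points and their coordinates, and makes one recursive call. We can therefore treat all the sets $I$ in parallel by a small construction.

The case $r=1$ is \eqref{eq:entry}. Both sides vanish if $y^r_i=0$ for all $i\in R$, or if some other $y^s$ is parallel to $y^r$. Otherwise choose $i\in R$ with $y^r_i\ne0$. For $s<r$, let $z^s$ be the intersection of the line $y^sy^r$ with $\cl(B-b_i)$. Put
\[
m^s_l=y^r_iy^s_l-y^s_iy^r_l,\qquad \lambda_s=m^s_{j(z^s)}.
\]
Take a chart that includes the indices $i,l,j(y^r),j(y^s),j(z^s)$. In it, $\bar z^s$ is a nonzero combination of $\bar y^r$ and $\bar y^s$ whose $i$th entry is zero. Hence $\lambda_s\ne0$ and $m^s_l=\lambda_sz^s_l$. Chi\`o's condensation identity
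\[
\det(m^s_l)_{l\in R-i,\,s<r}=\pm(y^r_i)^{r-2}\det(y^s_l)_{l\in R,\,s\le r}
\]
and Lemma \ref{lem:arith} now give
\begin{equation}\label{eq:chio}
\bigl\|\det(z^s_l)_{l\in R-i,\,s<r}\bigr\|\prod_{s<r}|\lambda_s|
=|y^r_i|^{r-2}\,\bigl\|\det(y^s_l)_{l\in R,\,s\le r}\bigr\|.
\end{equation}

The elements $y^s$ and $z^s$ are parallel in $w/y^r$. By (P2), $w(J,y^r,y^s)=\tau_s\,w(J,y^r,z^s)$ with $\tau_s$ independent of $J$. Evaluating at $J=B-b_i-b_{j(z^s)}$ in a chart gives
\[
\tau_s=\frac{t(y^s)\,|\lambda_s|}{t(z^s)\,|y^r_i|}.
\]
Since $B_R$ and all the $z^s$ lie in $\cl(B-b_i)$, it follows from (P3) and \eqref{eq:entry} that
\[
w(B_R,y^1,\dots,y^r)=t(y^r)\,|y^r_i|\;w(B_{R-i},z^1,\dots,z^{r-1})\prod_{s<r}\tau_s.
\]
Substituting the inductive hypothesis and \eqref{eq:chio} gives \eqref{eq:det}.
\end{proof}

\subsection{Certificates of non-realizability}

Let $\cB$ be the set of bases of the original vector $w$. Consider a polynomial $\sum a_\mu\mu$ in variables $Y_I$, $I\in\cB$, with coefficients in a valued field. We say that it has a \emph{dominant term} if the maximum of $|a_\mu|\,\mu(w)$ is nonzero and is attained only once. The next proof uses a finite projection, as in Jelonek's approach to the effective Nullstellensatz \cite{Jelonek}.

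\begin{lemma}\label{lem:cert}
Suppose that $w$ is not realizable, and let $K_0$ be a valued prime field of characteristic $\chi\ge0$. Then there are integer polynomials $F(Y)$, $G_J(X)$ and $G(X)$ of moderate size, with a bound independent of $K_0$, such that $F$ has a dominant term over $K_0$ and
\begin{equation}\label{eq:cert}
F\bigl((p_I)_{I\in\cB}\bigr)=\sum_{J\notin\cB}G_J\,p_J+\chi G.
\end{equation}
\end{lemma}

\begin{proof}
Let $K\supset K_0$ be algebraically closed, with a valuation onto $\T$. Let $Z\subset K^{\cB}$ be the linear section of the cone over the Grassmannian on which the coordinates outside $\cB$ vanish. By B\'ezout's inequality, the degrees of its components sum to at most the degree of the Grassmannian, which is at most $(n^2)!$. Use coordinates $y_I=Y_I/c_I$, where $|c_I|=w_I$, and put $\mu_0=\prod y_I$. Since $w$ is not realizable, $|\mu_0|<1$ at every point of $Z$ with all $|y_I|\le1$.

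Let $Z'$ be a component of $Z$, of dimension $e$. The reduction of its ideal to the residue field has the same Hilbert function \cite[\S2.4]{MS}. Lifting a linear system of parameters for this reduction gives linear forms $\ell=(\ell_1,\dots,\ell_e)$, with coefficients of value at most $1$, such that $\max_j|\ell_j|=\max_I|y_I|$ on $Z'$. The map $\ell:Z'\to K^e$ is finite of degree $\deg Z'$. Hence $\mu_0$ has a minimal polynomial
\[
T^s+a_1(\ell)T^{s-1}+\dots+a_s(\ell),\qquad s\le\deg Z',
\]
where $a_i$ is a form of degree $i|\cB|$. Its roots over a point of $K^e$ are the values of $\mu_0$ on the fibre. So $|a_i|<1$ at every point whose entries have value at most $1$. As the residue field is infinite, all coefficients of $a_i$ have value less than $1$. Setting $T=\mu_0$ gives a form that vanishes on $Z'$ and has the dominant term $\mu_0^s$.

Multiply these forms over all components. After the substitution $Y_I=p_I$, the product lies in the radical of the ideal $\mathfrak a=(p_J:J\notin\cB)$. This ideal is generated by forms of degree $d\ge3$ in $dn$ variables, so it contains the $d^{dn}$th power of its radical by Koll\'ar's theorem \cite{Kollar}. We obtain a form of moderate degree $\delta$ that has a dominant term and whose substitution lies in $\mathfrak a$.

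Consider the integer matrix whose columns are the coefficient vectors of the polynomials $\mu((p_I))$ and $\nu p_J$. Here $\mu$ runs over the monomials of degree $\delta$ in $Y$, $\nu$ over the monomials of degree $d(\delta-1)$ in $X$, and $J$ over the non-bases. Give these columns the weights $\mu(w)$ and $0$, respectively. We have found a linear relation among the columns, over $K$, whose largest weighted term is nonzero and unique. Its tropicalization is a sum of multiples of valuated circuits, so some relation of minimal support has the same property.

The matrix has a moderate number of rows, and its entries are at most $(d!)^\delta$ in ordinary absolute value. By Cramer's rule, the minimal relation is proportional to the image in $K$ of a vector of signed minors. This vector has a moderate number of nonzero entries, each with a moderate number of digits. It gives $F$ and the $G_J$, and \eqref{eq:cert} holds for a polynomial $G$ of moderate size.
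\end{proof}

\subsection{Proof of the main theorem}

We know that (1) implies (2), and clearly (2) implies (3). Assume (3), and suppose that $w$ is not realizable. By Proposition \ref{prop:cubes}(2), at a cost of $O(\log n)$ levels we may assume that $w$ is connected of rank at least $4$. We make the constructions of this section. By Lemma \ref{lem:det}, after replacing the original vector by a rescaling we have $\|p_I\|=w_I$ for all $I$.

Consider an identity \eqref{eq:cert} for a valued prime field $K_0$. It is impossible that $\|\chi\|=0$ and $\|a\|=|a|_{K_0}$ for every coefficient $a$ of $F$. Indeed, Lemma \ref{lem:arith} would then give the right side the norm $0$, while the left side would have a unique term of largest norm, and hence nonzero norm.

Apply this first to $\mathbb Q$ with the trivial valuation. Some nonzero coefficient $a$ of $F$ must have $\|a\|<1$. It has a moderate number of prime factors, so by Lemma \ref{lem:arith} some prime $q$ dividing it has $\|q\|<1$. Now let $K_0$ be $\mathbb F_q$ if $\|q\|=0$, and otherwise let it be $\mathbb Q$ with the $q$-adic valuation for which $|q|=\|q\|$. Apply Lemma \ref{lem:cert} again. Write each nonzero coefficient of the new $F$ as $q^jb$ with $b$ prime to $q$. A B\'ezout identity $\alpha b+\beta q=1$ of moderate size forces $\|b\|=1$. So $\|\cdot\|$ agrees with $|\cdot|_{K_0}$ on all these coefficients, and $\|\chi\|=0$. This is the situation that we excluded.

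The whole argument uses one small construction, with exponents that do not depend on $w$. So a sufficiently large absolute constant $C$ guarantees $(*)$, and the contradiction proves (1). \qed

\section{No fixed height suffices}\label{sec:lower}

We finish with non-realizable matroids that have tall towers. They are built by gluing the generic realizations of their small subsets.

\subsection{Configurations without short cycles}

\begin{theorem}
For every finite $k$ there is a matroid of rank three in $\cC_k$ that is not representable over any field.
\end{theorem}

\begin{proof}
Put $d_0=3$ and $d_{j+1}=d_j+\binom{d_j}2$, and let $m=2^{k+1}(d_k+1)+3$ and $g=2m$. A family $\mathcal H$ of triples in $E$ with no Berge cycle of length at most $g$ is the set of non-bases of a simple matroid $M$ of rank three.

We first choose $\mathcal H$ so that $M$ is not representable. Select each triple of $[n]$ with probability $n^{-2+1/g}$. The expected number of short cycles is at most $gn$, so deleting one triple from each leaves, for some outcome, $\Omega(n^{1+1/g})$ triples. Let $\mathcal H$ be the disjoint union of all subfamilies of this family, each on its own copy of $[n]$. A field representing $M$ would represent $2^{\Omega(n^{1+1/g})}$ distinct matroids of rank three on $[n]$. But over any field, $h$ polynomials of degree at most $3$ in $3n$ variables have at most $\binom{3h+3n}{3n}$ zero-patterns \cite{RBG}. For $h=\binom n3$ this is $2^{O(n\log n)}$. So $M$ is not representable when $n$ is large.

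It remains to build a tower. Any $g$ triples of $\mathcal H$ form a forest. For a forest $F\subset\mathcal H$, let $R_F$ be the variety of families $(x_e)_{e\in E}$ of nonzero vectors in $\mathbb C^3$ in which every triple of $F$ is a circuit. Suppose that $z\in T\in F$ and that $z$ lies in no other triple of $F$. The other two vertices of $T$ lie in different components of $F-T$, so their vectors are independent on a nonempty open subset of $R_{F-T}$. We obtain $R_F$ from this open set by replacing $x_z$ with any combination of those two vectors with nonzero coefficients. By induction $R_F$ is irreducible. Also, $R_F$ and $R_{F-T}$ have projections with the same closure when $x_z$ is forgotten. Building the forest from successive generic lines shows that a generic point of $R_F$ has no dependent triples outside $F$.

Let $X\subset E$ have at most $m$ elements. Call a forest \emph{$X$-tight} if all its vertices of degree one lie in $X$. A forest with $h\ge1$ triples has at least $h+2$ such vertices, so an $X$-tight forest has at most $m$ triples. The union of two $X$-tight forests is therefore again an $X$-tight forest, and there is a largest one, $F(X)$. Any forest containing $F(X)$ can be reduced to it by repeatedly removing a triple with a vertex of degree one outside $X$. Hence all these forests give the same generic configuration on $X$, and this configuration represents $M|X$.

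Put $X_0=X$ and $X_{j+1}=X_j\sqcup\binom{X_j}2$. Iterated wedge products of the generic configuration define a matroid $M_X$ on $X_k$, of rank at most $d_k$. If $X\subset X'$, then $F(X)\subset F(X')$, so $M_{X'}$ restricts to $M_X$. Each element of $E_k$ involves at most $2^k$ elements of $E$. We may therefore declare a subset of $E_k$ of size at most $d_k$ to be independent if it is independent in one, and hence in every, $M_X$ that contains it.

Each instance of the augmentation axiom lies within a single $M_X$, so this defines a matroid on $E_k$. Consider its restrictions to $E_0,\dots,E_k$. The rank conditions, the direct sum decompositions and the conditions of Lemma \ref{lem:star} can all be tested on sets of size at most $d_k+1$. Each test takes place within some $M_X$ for which $X$ contains a basis of $M$, and it holds there because $M_X$ is the top of a realizable tower. So these restrictions form a tower of height $k$ over $M$.
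\end{proof}

The least height that characterizes realizability on $n$ elements is thus unbounded and is $O(\log n)$. We do not know its true order of growth.

\end{document}
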